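\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathcal{A}}
\newcommand{\past}{\mathscr{P}}
\newcommand{\fut}{\mathscr{F}}
\newcommand{\alg}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\overline{\mu}}
\newcommand{\low}{\underline{\mu}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{A Birkhoff theorem for global observables of extended dynamical systems}}
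\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the invariant measure of a dynamical system is infinite, one would like the time average of a global observable to equal its infinite-volume average. We prove that it does for every ergodic system which extends over $\Z^d$ in a periodic or stationary random medium, provided the displacement has a logarithmic moment. No recurrence, invertibility, mixing or limit theorem is assumed. The proof rests on an entropy argument which exchanges past and future. This argument also makes Hopf's method available without recurrence, and so yields the theorem for the periodic Lorentz gas with spherical scatterers in any dimension, and for planar random Lorentz gases. For a periodic hyperbolic system, the theorem holds if and only if the dynamics is ergodic in every finite periodic box. Finally, we show that the averaging condition on the observables is optimal in every dimension, and that the logarithmic moment is optimal in dimension two and higher.
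\end{abstract}

\bigskip
\textbf{The ergodic hypothesis says that time averages equal space averages. In a bounded container, Birkhoff's theorem reduces it to the absence of non-trivial invariant sets. For a particle in an unbounded medium the natural quantities to measure are spread over the whole space, and their space average is a limit over larger and larger boxes. It is not clear that one trajectory can sample such an average, especially if it escapes to infinity and visits a negligible part of the medium. We show that in a statistically homogeneous medium the absence of invariant sets is again sufficient, unless the particle makes extremely long jumps. We also determine exactly which averaging property an observable needs for a theorem of this generality to hold.}

\section{Introduction}
\label{sec-intro}

Given a measure-preserving map $T$ of a space $(X,\mu)$ and a function $f$ on $X$, write
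\begin{equation}
  \ba_n f := \frac1n \sum_{k=0}^{n-1} f\circ T^k, \qquad \ba f := \lim_{n\to\infty} \ba_n f .
\end{equation}
We call $T$ \emph{ergodic} if every set $B$ with $T^{-1}B=B$ mod $\mu$ is null or has null complement. When $\mu$ is a probability, ergodicity is all that is needed to conclude that $\ba f=\int f\,d\mu$ almost everywhere, for $f\in L^1$. When $\mu$ is infinite, an ergodic map has $\ba f=0$ for all such $f$, and by a theorem of Aaronson no other normalization repairs this \cite[\S2.4]{a}.

Lenci and Munday \cite{lm} proposed to look for a Birkhoff theorem among the \emph{global observables}, functions which are spread throughout the space, and asked for the optimal class of them. One of their motivations was the study of extended Hamiltonian systems. Their theorem applies to any conservative ergodic map. However, it assumes that the averages of $f$ over a fixed time are already nearly constant outside a set of finite measure, and they point out that this comes close to assuming the conclusion. What is missing is a statement with the shape of Birkhoff's, in which the hypothesis on the map is ergodicity and the hypothesis on the observable does not mention the map.

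We prove such a statement for extended systems. The phase space consists of copies of a finite-measure cell, indexed by $\Z^d$. The law of motion is the same in every cell or, more generally, varies from cell to cell in a stationary random way. An observable is global if it has some regularity inside the cells and its averages over large cubes converge to a number $f^*$, uniformly in the position of the cube. This is the infinite-volume average of \cite{l10}. The main result, Theorem \ref{thm-main} in Section \ref{sec-main}, is the following.

\begin{quote}
\emph{If the system is ergodic and its displacement has a logarithmic moment, then $\ba f=f^*$ almost everywhere, for every global observable $f$.}
\end{quote}

The system may be transient, if it is not invertible. An invertible transient system on a non-atomic space is never ergodic, and in Section \ref{sec-hyp} we treat this case too. We show that it suffices to know that invariant functions which are constant on stable and unstable manifolds are trivial. For periodic hyperbolic systems this leads to a necessary and sufficient condition: the ergodic hypothesis holds in infinite volume exactly when it holds in every finite box with periodic boundary conditions. In particular it holds for the periodic Lorentz gas with spherical scatterers, in any dimension and with finite or infinite horizon.

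Section \ref{sec-counter} shows that the hypotheses are the right ones. Any regular observable without a uniform average has divergent Birkhoff averages for some conservative ergodic periodic system with nearest-neighbor displacement. So, among regular observables, the global ones are exactly the optimal class for the systems of our theorem. For $d\ge2$, the logarithm in the moment condition cannot be replaced by any function of slower growth. Regularity and homogeneity cannot be dropped either. Three elementary lemmas are collected in the appendix.

Let us compare with earlier work. Dolgopyat, Lenci and N\'andori \cite{dln} proved strong laws for global observables along random walks with independent steps in the normal domain of attraction of a stable law. For those walks they also treat larger classes of observables, and give rates. Dolgopyat and N\'andori \cite{dn} proved mixing properties for global observables of several mechanical systems. Both papers rely on local limit theorems, which we do not use. We do borrow from \cite{dln} the division of time into blocks followed by a martingale estimate. In the special case of a \emph{periodic and conservative} system, our theorem is close to, and can be derived from, the relative unique ergodicity of Rokhlin extensions proved by Lema\'nczyk and Lesigne \cite{ll}; we claim little novelty for that case. The known results on ergodicity and K-mixing of non-periodic Lorentz gases \cite{l03,cls,cl} assume or prove recurrence.

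Our entropy argument, Lemma \ref{lem-rev}, is modeled on the classical proof that the past and future tails of a finite-entropy process agree \cite{r}. Tail fields of sums of stationary variables were studied by Berbee and den Hollander \cite{bh} and, for symbol counts, by Petersen, Schmidt and Thouvenot; see \cite{pt}. The principle that sublinear growth of the entropy of the position forces invariance is familiar from random walks on groups \cite{kv}, where it is also known that infinite entropy can break the symmetry between the two directions of time. Ledrappier's invariance principle \cite{led} is in the same spirit.

\section{Setup and main theorem}
\label{sec-main}

Let $(C,m)$ be a standard probability space, which we call the \emph{cell}. The phase space is $X:=C\times\Z^d$, and $\mu$ is the product of $m$ and the counting measure. The \emph{medium} is a point $\omega$ of a standard probability space $(\Omega,\Pi)$, on which $\Z^d$ acts by measure-preserving maps $\tau_p$. Given measurable maps $s:\Omega\times C\to C$ and $\varphi:\Omega\times C\to\Z^d$, set
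\begin{equation} \label{def-T}
  T_\omega(x,p) := \big( s(\tau_p\omega,x),\; p+\varphi(\tau_p\omega,x) \big).
\end{equation}
We call $(T_\omega)$ a \emph{homogeneous extended system} if $T_\omega$ preserves $\mu$ for a.e.\ $\omega$. It is \emph{periodic} if $\Omega$ is a single point. In that case $T(x,p)=(Sx,p+\varphi(x))$, with $S$ preserving $m$. Our condition on the \emph{displacement} $\varphi$ is
\begin{equation} \label{logm}
  \int \log(1+|\varphi|)\, d(\Pi\times m) < \infty .
\end{equation}

Observables will be real-valued; complex ones can be split into real and imaginary parts. A \emph{step observable} is a function
\begin{equation} \label{step}
  f(x,p)=\sum_{A\in\alpha} c_A(p)\,1_A(x),
\end{equation}
where $\alpha$ is a finite partition of $C$ and the $c_A$ are arbitrary bounded functions on $\Z^d$. An observable is \emph{regular} if it is a limit of step observables in the norm
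\begin{equation}
  \|f\|_* := \int_C \sup_{p}|f(x,p)|\,dm(x).
\end{equation}
Bounded functions of $p$, integrable functions of $x$ and all elements of $L^1(\mu)$ are regular. If $C$ is a separable metric space, so is every bounded $f$ for which the functions $f(\cdot,p)$ have a common modulus of continuity.

For a cube $Q\subset\Z^d$ let $\langle f\rangle_Q := |Q|^{-1}\int_{C\times Q}f\,d\mu$. The upper and lower infinite-volume averages of $f$ are
\begin{equation}
  \up(f) := \limsup_{R\to\infty}\ \sup_{Q \text{ of side } R} \langle f\rangle_Q, \qquad \low(f):=-\up(-f).
\end{equation}
Note that $|\up(f)-\up(g)|\le\|f-g\|_*$. A \emph{global observable} is a regular $f$ with $\low(f)=\up(f)$, and the common value is denoted by $f^*$.

\begin{theorem} \label{thm-main}
Consider a homogeneous extended system which satisfies (\ref{logm}), and suppose that $T_\omega$ is ergodic for a.e.\ $\omega$. Let $f$ be regular. Then, for a.e.\ $\omega$, the Birkhoff averages of $f$ under $T_\omega$ satisfy
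\begin{equation} \label{sandwich}
  \low(f) \le \liminf_{n\to\infty}\ba_n f \le \limsup_{n\to\infty}\ba_n f \le \up(f) \qquad \mu\text{-a.e.}
\end{equation}
In particular, if $f$ is a global observable, $\ba f=f^*$ almost everywhere.
\end{theorem}

We work from the point of view of the particle. By Lemma \ref{lem-pvp}, the map $S(\omega,x):=(\tau_{\varphi(\omega,x)}\omega,\,s(\omega,x))$ preserves $\Pi\times m$. Its natural extension is an invertible probability-preserving system $(Y,\PP,\theta)$, carrying a stationary sequence $(\omega_n,x_n)_{n\in\Z}$ with marginal $\Pi\times m$ and with $(\omega_{n+1},x_{n+1})=S(\omega_n,x_n)$. Define $p_n$, for $n\in\Z$, by $p_0:=0$ and $p_{n+1}-p_n:=\varphi(\omega_n,x_n)$. Then $\omega_n=\tau_{p_n}\omega_0$ and, for $n\ge0$,
\begin{equation}
  T_\omega^n(x,p)=(x_n,\,p+p_n) \quad\text{when}\quad (\omega_0,x_0)=(\tau_p\omega,x).
\end{equation}
Since $\tau_p$ preserves $\Pi$, it is enough to prove (\ref{sandwich}) $\PP$-almost surely along the sequence $(x_n,p+p_n)$, for each fixed $p$.

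An \emph{invariant field} is a bounded measurable function $w$ on $Y\times\Z^d$ which is a.e.\ invariant under the invertible measure-preserving map
\begin{equation}
  \widehat T(y,q):=(\theta y,\,q+p_1(y)).
\end{equation}
We associate with it the random elements $W_n:=w(\theta^n y,\cdot)$ of $\R^{\Z^d}$. Invariance means that, almost surely,
\begin{equation} \label{cov}
  W_n(q+p_n)=W_0(q) \qquad (n\in\Z,\ q\in\Z^d).
\end{equation}
The field is \emph{trivial} if $W_0(q)=G(\tau_{-q}\omega_0)$ for some bounded measurable $G$ on $\Omega$. For a periodic system this means that it is constant.

Given a finite partition $\alpha$ of $C$, let $\xi_n$ be the pair consisting of the element of $\alpha$ which contains $x_n$ and of the step $p_{n+1}-p_n$. The \emph{past} and \emph{future} at time $t$ are the $\sigma$-algebras
\begin{equation}
  \past_t:=\sigma(\omega_t;\ \xi_k,\,k<t), \qquad \fut_t:=\sigma(\omega_t;\ \xi_k,\,k\ge t),
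\end{equation}
understood modulo null sets. Since $\omega_{t+1}$ and $\xi_t$ determine $\omega_t$, the past increases with $t$. We say that $\alpha$ is \emph{indecomposable} if every invariant field for which $W_0$ is measurable w.r.t.\ both $\past_0$ and $\fut_0$ is trivial. The following is the form of the theorem that we will use again in Section \ref{sec-hyp}.

\begin{proposition} \label{prop-main}
Assume (\ref{logm}). Let $\alg$ be an algebra of subsets of $C$ which generates the measurable sets mod $m$. If every finite partition into elements of $\alg$ is indecomposable, then the conclusion of Theorem \ref{thm-main} holds.
\end{proposition}

\proofof{Theorem \ref{thm-main}} We check that every $\alpha$ is indecomposable. Suppose that $W_0$ is $\fut_0$-measurable. Then $W_0(q)=F(\omega_0,x_0,q)$ for a bounded measurable $F$, and (\ref{cov}) gives $F(S(\omega,x),q+\varphi(\omega,x))=F(\omega,x,q)$ almost everywhere. By (\ref{def-T}), the function
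\begin{equation} \label{f-omega}
  F_\omega(x,q):=F(\tau_q\omega,x,q)
\end{equation}
is $T_\omega$-invariant for a.e.\ $\omega$. By ergodicity it equals the constant $G(\omega):=\int F_\omega(x,0)\,dm$. So the field is trivial.
\qed

\proofof{Proposition \ref{prop-main}} Fix a finite partition $\alpha$ into elements of $\alg$. In order to predict the orbit we will need to control all the invariant fields which are determined by the past. The hypothesis only concerns those which are also determined by the future. The gap is filled by the next lemma, whose proof we postpone.

\begin{lemma} \label{lem-rev}
Assume (\ref{logm}). If $w$ is an invariant field and $W_0$ is $\past_0$-measurable, then $W_0$ is $\fut_0$-measurable.
\end{lemma}

Hence every invariant field with $\past_0$-measurable $W_0$ is trivial.

\medskip\noindent\emph{Step 1: local equilibrium.} For $A\in\alpha$ or $A=C$, let
\begin{equation}
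  \pi_n(A,q):=\frac1n\sum_{k=0}^{n-1}\PP(x_k\in A,\ p_k=q\mid\past_0).
\end{equation}
We claim that, for all $A\in\alpha$ and $e\in\Z^d$,
\begin{equation} \label{loceq}
  \lim_{n\to\infty}\E\sum_{q\in\Z^d}\big|\pi_n(A,q)-m(A)\,\pi_n(C,q+e)\big|=0 .
\end{equation}
Let $\mathscr B:=\past_0\otimes2^{\Z^d}$ and let $E$ be the conditional expectation onto $\mathscr B$, which acts separately for each $q$. Define a contraction $R$ of $L^1(\mathscr B)$ by $Rg:=E(g\circ\widehat T)$. Since $p_1$ is $\past_1$-measurable,
\[
  \widehat T^{-1}\mathscr B=\past_1\otimes2^{\Z^d}\supseteq\mathscr B .
\]
This has two consequences. First, $R^kEh=E(h\circ\widehat T^k)$ for every integrable $h$. Second, the adjoint of $R$ on $L^\infty(\mathscr B)$ is $w\mapsto w\circ\widehat T^{-1}$. So the fixed points of the adjoint are $\mathscr B$-measurable invariant fields, and these are trivial.

Take $h(y,q):=1_A(x_0)1_{\{q=0\}}-m(A)1_{\{q=e\}}$. As $(\omega_0,x_0)$ has law $\Pi\times m$, a trivial field $w$ satisfies
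\[
  \int w\,Eh=\int w\,h=\E\big[G(\omega_0)1_A(x_0)\big]-m(A)\,\E\big[G(\tau_{-e}\omega_0)\big]=0 .
\]
By the Hahn--Banach theorem, $Eh$ lies in the closure of the range of $I-R$. Therefore $\frac1n\sum_{k<n}R^kEh\to0$ in $L^1$. The value of this average at $(y,-q)$ is $\pi_n(A,q)-m(A)\pi_n(C,q+e)$, which proves (\ref{loceq}).

\medskip\noindent\emph{Step 2: step observables.} Let $f$ be as in (\ref{step}). Fix a cube $Q$, put $M_Q:=\sup_{z\in\Z^d}\langle f\rangle_{Q+z}$, and set
\[
  \Delta_n:=\sum_{A\in\alpha}\sum_q\Big|\pi_n(A,q)-\frac{m(A)}{|Q|}\sum_{e\in Q}\pi_n(C,q-e)\Big| .
\]
By (\ref{loceq}), $\E\Delta_n\to0$. For every $z\in\Z^d$ we have
\begin{equation} \label{condexp}
\begin{split}
  \E\Big[\frac1n\sum_{k=0}^{n-1}f(x_k,z+p_k)\,\Big|\,\past_0\Big]
  &=\sum_{A,q}c_A(z+q)\,\pi_n(A,q)\\
  &\le\sum_q\pi_n(C,q)\,\langle f\rangle_{Q+z+q}+\|f\|_\infty\Delta_n\\
  &\le M_Q+\|f\|_\infty\Delta_n .
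\end{split}
\end{equation}
Now fix $n$ and $p$ and consider the block averages
\[
  B_j:=\frac1n\sum_{k=jn}^{jn+n-1}f(x_k,p+p_k), \qquad j\ge0 .
\]
The variable $B_j$ is $\past_{(j+1)n}$-measurable. The initial position $p+p_{jn}$ of the block is $\past_{jn}$-measurable and takes countably many values. Since (\ref{condexp}) is uniform in $z$, stationarity gives
\[
  \E[B_j\mid\past_{jn}]\le M_Q+\|f\|_\infty\,\Delta_n\circ\theta^{jn}.
\]
The variables $B_j-\E[B_j\mid\past_{jn}]$ are bounded martingale differences, so their averages tend to zero almost surely. By Birkhoff's theorem for $\theta^n$, the averages of $\Delta_n\circ\theta^{jn}$ converge to some $\Delta_n^*\ge0$ with $\E\Delta_n^*=\E\Delta_n$. An incomplete block is negligible because $f$ is bounded. Thus, along the orbit $(x_k,p+p_k)$,
\[
  \limsup_{N\to\infty}\ba_Nf\le M_Q+\|f\|_\infty\Delta_n^* \qquad\text{a.s.}
\]
The left side does not depend on $n$, and $\Delta_n^*\to0$ in $L^1$. So the left side is at most $M_Q$. Letting $Q$ grow, it is at most $\up(f)$.

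\medskip\noindent\emph{Step 3: regular observables.} Let $f$ be regular and $\eps>0$. Every measurable set can be approximated in measure by elements of $\alg$. So there is a step observable $g$, with partition in $\alg$, such that $\|f-g\|_*\le\eps$. Put $u(x):=\sup_p|f-g|(x,p)$ and let $u^*$ be the limit of the averages of $u(x_k)$, so that $\E u^*\le\eps$. By Step 2,
\[
  \limsup_N\ba_Nf\le\up(g)+u^*\le\up(f)+\eps+u^* .
\]
Hence $\E(\limsup_N\ba_Nf-\up(f))^+\le2\eps$ for every $\eps$. This is the upper bound in (\ref{sandwich}). For the lower bound, replace $f$ by $-f$.
\qed

\proofof{Lemma \ref{lem-rev}} We write $H$ for Shannon entropy and $\xi_I$ for $(\xi_k)_{k\in I}$. By Lemma \ref{lem-ent}, $H(\xi_0)<\infty$ and $H(p_n)=o(n)$.

Let $v=(v_n)$ be either of the two sequences $(\omega_n)$ and $((\omega_n,W_n))$. In both cases $(v_n,\xi_n)$ is stationary. By (\ref{cov}), $v_j$ and $v_k$ determine each other once $p_k-p_j$ is known. For $j<k$, that difference is a function of $\xi_{[j,k)}$. Define
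\[
  h^-(v):=H(\xi_0\mid\xi_{(-\infty,0)},v_0), \qquad h^+(v):=H(\xi_{-1}\mid\xi_{[0,\infty)},v_0).
\]
Applying the chain rule from left to right, and then stationarity and martingale convergence, we get
\[
  H(\xi_{[0,n)}\mid v_0)=\sum_{k=0}^{n-1}H(\xi_k\mid\xi_{[0,k)},v_k)
  =\sum_{k=0}^{n-1}H(\xi_0\mid\xi_{[-k,0)},v_0)=n\,h^-(v)+o(n).
\]
Applying it from right to left,
\[
  H(\xi_{[0,n)}\mid v_n)=\sum_{k=0}^{n-1}H(\xi_k\mid\xi_{[k+1,n)},v_{k+1})=n\,h^+(v)+o(n).
\]
Conditioning further on $p_n$ lowers each left side by at most $H(p_n)$. It also makes the two equal, because $\sigma(v_0,p_n)=\sigma(v_n,p_n)$. Since $H(p_n)=o(n)$, we conclude that
\begin{equation} \label{sym}
  h^+(v)=h^-(v).
\end{equation}

By hypothesis $W_0$ is $\past_0$-measurable, so $h^-(v)$ is the same for our two choices of $v$. By (\ref{sym}), so is $h^+(v)$. The chain rule also gives $H(\xi_{[-n,0)}\mid\xi_{[0,\infty)},v_0)=n\,h^+(v)$. Therefore
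\[
  H(\xi_{[-n,0)}\mid\fut_0,W_0)=H(\xi_{[-n,0)}\mid\fut_0)<\infty \qquad\text{for all }n .
\]
Equality here means that $\xi_{[-n,0)}$ and $W_0$ are conditionally independent given $\fut_0$. Since $n$ is arbitrary and $\omega_0$ is $\fut_0$-measurable, the whole of $\past_0$ is conditionally independent of $W_0$ given $\fut_0$. But $W_0$ is $\past_0$-measurable. So every $B\in\sigma(W_0)$ satisfies $\PP(B\mid\fut_0)=\PP(B\mid\fut_0)^2$, that is, $B\in\fut_0$.
\qed

\begin{remark}
Condition (\ref{logm}) enters only through Lemma \ref{lem-rev}. For a periodic, conservative, ergodic system it can be omitted. Indeed, $\widehat T$ is then the natural extension of $T$ and is ergodic \cite[\S3.1]{a}, so all invariant fields are trivial.
\end{remark}

Let us mention some systems to which Theorem \ref{thm-main} applies as it stands. The quenched random Lorentz tubes of \cite{cls} have the form (\ref{def-T}), with $C$ the cross-section at the gates of a cell and $|\varphi|=1$. Almost all of them are ergodic \cite[Thms.\ 2.5 and 4.3]{cls}. The cylinder map over the rotation by an angle $\beta$, with $\varphi=1_{[0,1/2)}-1_{[1/2,1)}$, is ergodic for every irrational $\beta$ \cite{ck}; here the base has no mixing at all. Transient examples are provided by the exact $\Z^d$-extensions of Gibbs--Markov maps \cite{ad}. As long as (\ref{logm}) holds, they may have any drift, and their displacement need not belong to any domain of attraction.

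\section{Hyperbolic systems and the Lorentz gas}
\label{sec-hyp}

Hopf's proof of ergodicity has two parts. One shows that invariant functions are constant on stable and unstable manifolds, and then that functions with this property are constant. The first part needs recurrence. We now show that, for the purpose of averaging global observables, the second part alone suffices.

In this section $C$ is a separable metric space, $m$ is a Borel measure and the maps $T_\omega$ are invertible. Two points of $X$ are \emph{forward asymptotic} for $T_\omega$ if their $n^\mathrm{th}$ iterates lie in the same cell for all large $n$, and the distance between these iterates tends to zero exponentially. \emph{Backward asymptotic} points are defined by means of $T_\omega^{-1}$. A \emph{Hopf function} is a bounded $T_\omega$-invariant function which, outside some null set, takes equal values at any two forward asymptotic points and at any two backward asymptotic points.

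\begin{theorem} \label{thm-hopf}
Assume (\ref{logm}). If, for a.e.\ $\omega$, every Hopf function of $T_\omega$ is a.e.\ constant, then the conclusion of Theorem \ref{thm-main} holds.
\end{theorem}

\proof Let $\alg$ be the algebra of the Borel sets $A\subseteq C$ such that
\[
  m\{x:\ \mathrm{dist}(x,A)\le\eps \text{ and } \mathrm{dist}(x,C\setminus A)\le\eps\}=O(\eps).
\]
It contains the ball $B(x,r)$ whenever the monotone function $m(B(x,\cdot))$ is differentiable at $r$. Hence it generates the Borel sets. By Proposition \ref{prop-main}, we need only show that a finite partition $\alpha$ into elements of $\alg$ is indecomposable.

Each $x_n$ has law $m$. By the Borel--Cantelli lemma, almost surely, the ball of radius $n^{-2}$ about $x_n$ lies in a single element of $\alpha$ for all large $|n|$. So, for a.e.\ $\omega$ and outside a null subset of $X$, two forward asymptotic points have the same symbols $\xi_n$ for all large $n$.

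Let $w$ be an invariant field with $W_0$ measurable w.r.t.\ $\past_0$ and $\fut_0$, and let $F_\omega$ be the invariant function (\ref{f-omega}). Write $W_0=\Psi(\omega_0,\xi_0,\xi_1,\ldots)$. If $q_n$ denotes the cell of $T_\omega^nz$, then (\ref{cov}) shows that, for a.e.\ $\omega$, a.e.\ $z$ and all $n$,
\[
  F_\omega(z)=\Psi(\tau_{q_n}\omega,\xi_n,\xi_{n+1},\ldots)(q_n).
\]
For large $n$ the right side is the same for two forward asymptotic points. The $\past_0$-measurability of $W_0$ gives the same conclusion for backward asymptotic points, upon letting $n\to-\infty$. So $F_\omega$ is a Hopf function. It is therefore constant, and $w$ is trivial.
\qed

In the periodic case very little geometry is needed. Say that a periodic system \emph{has a product set} if there are probability spaces $U,V$ and a measurable map $[\cdot,\cdot]:U\times V\to C$ such that:
\begin{itemize}
\item the image of the product measure is absolutely continuous w.r.t.\ $m$;
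\item for a.e.\ $(u,u',v,v')$, the point $([u,v],0)$ is forward asymptotic to $([u,v'],0)$ and backward asymptotic to $([u',v],0)$.
\end{itemize}
Denote by $T_L$ the map induced by $T$ on $C\times(\Z/L\Z)^d$. This is the system in a box of side $L$ with periodic boundary conditions.

\begin{theorem} \label{thm-box}
For an invertible periodic system which satisfies (\ref{logm}) and has a product set, the following are equivalent:
\begin{enumerate}
\item[(i)] $T_L$ is ergodic for every $L\ge1$;
\item[(ii)] $\ba f=f^*$ almost everywhere, for every global observable $f$.
\end{enumerate}
\end{theorem}

\proof The indicator of a $T_L$-invariant set lifts to an invariant global observable. Under (ii) this observable is constant, which gives (i).

Assume (i). Let $F$ be a Hopf function and put $W(x):=F(x,\cdot)\in\R^{\Z^d}$. By periodicity and absolute continuity,
\[
  W([u,v])=W([u,v'])=W([u',v'])
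\]
for a.e.\ $(u,u',v,v')$. Hence $W([\cdot,\cdot])$ is a.e.\ equal to some $W^*$, and $m\{W=W^*\}>0$. Now $W(Sx)=W(x)(\cdot-\varphi(x))$ and $S=T_1$ is ergodic, so $W(x)$ is a translate of $W^*$ for a.e.\ $x$. Let $\Gamma\subseteq\Z^d$ be the group of periods of $W^*$. Then $W(x)=W^*(\cdot-b(x))$ for a measurable $b:C\to\Z^d/\Gamma$, and
\[
  b\circ S=b+\varphi \pmod\Gamma .
\]
If $\Gamma\ne\Z^d$, there is a surjective homomorphism $\chi:\Z^d/\Gamma\to\Z/L\Z$ for some $L\ge2$. Then $(x,p)\mapsto\chi(p-b(x))$ is a non-constant $T_L$-invariant function, contrary to (i). So $\Gamma=\Z^d$ and $F$ is constant. Theorem \ref{thm-hopf} now gives (ii).
\qed

\begin{corollary} \label{cor-lorentz}
Let $d\ge2$ and let $\Phi^t$ be the unit-speed billiard flow in $\R^d$ outside a non-empty, locally finite, $\Z^d$-periodic family of disjoint closed balls. The horizon may be infinite. Let $f$ be a bounded, uniformly continuous function of position and velocity. Suppose that its Liouville averages over large cubes converge to $f^*$, uniformly in the position of the cube. Then, for a.e.\ initial condition $z$,
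\[
  \lim_{t\to\infty}\frac1t\int_0^t f(\Phi^sz)\,ds=f^* .
\]
\end{corollary}

\proof The collision map is a periodic system whose cell consists of the outgoing vectors on finitely many balls. The free path $\ell$ is integrable, since the flow has finite volume per cell. As $|\varphi|\le\ell+\text{const}$, (\ref{logm}) holds.

We use two known facts about billiards with disjoint spherical scatterers on a torus \cite{sc,kss,bcst}. First, the collision map is ergodic. On the torus $\R^d/L\Z^d$ this is condition (i). Second, a.e.\ point has transversal local stable and unstable manifolds $W^s$ and $W^u$. They are contracted exponentially, forward and backward respectively, without meeting singularities, and both families are absolutely continuous (see also \cite{ks}). On a small set $U=V$ of positive measure where the manifolds have uniform size and angle, $[u,v]:=W^s(u)\cap W^u(v)$ is thus a product set. So Theorem \ref{thm-box} applies.

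Set $g(x,p):=\int_0^{\ell(x)}(f-f^*)(\Phi^s(x,p))\,ds$. This observable is regular. Indeed, the set $\{\ell>M\}$ contributes little to $\|g\|_*$ when $M$ is large. Its complement can be cut into finitely many small pieces on which $\ell$ is nearly constant, and on these $g(\cdot,p)$ is nearly constant, uniformly in $p$.

The flights which start from the cell $0$ form a fundamental domain of finite volume for the action of $\Z^d$. So the flights which start from the cells of a cube $Q$ fill the phase space above $Q+[0,1)^d$, up to a volume $o(|Q|)$ which does not depend on the position of $Q$. Hence $g^*=0$, and the integral of $f-f^*$ up to the $n^\mathrm{th}$ collision is $o(n)$ almost everywhere. By Birkhoff's theorem, that collision occurs at a time asymptotic to $n\int\ell\,dm$. The assertion follows.
\qed

For a non-periodic application, fix radii $r_1,\ldots,r_N$ and bounded measurable maps $a_i:\Omega\to\R^2$. For each $p\in\Z^2$ and each $i$, place a disc of radius $r_i$ at $p+a_i(\tau_p\omega)$. Assume that the discs are disjoint and that all free paths lie between two positive constants. The collision maps of this random Lorentz gas form a homogeneous extended system with bounded displacement.

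\begin{corollary}
The conclusion of Theorem \ref{thm-main} holds for every such random Lorentz gas.
\end{corollary}

\proof We use the hyperbolic structure established in \cite{l03,l06}, which does not depend on recurrence; see also \cite[Thms.\ 2.1 and 2.2]{cls} and the discussion that follows them. Given a scatterer and a full-measure set of collisions on it, almost any two collisions on that scatterer are joined by a finite chain of local stable and unstable manifolds with vertices in the given set. These manifolds contract exponentially, so a Hopf function is a.e.\ constant on each scatterer. By invariance, it takes the same value on two discs joined by a non-tangential free flight. A generic segment between any two discs gives a finite chain of such pairs. So the function is constant, and Theorem \ref{thm-hopf} applies.
\qed

\section{Counterexamples and discussion}
\label{sec-counter}

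We now test the hypotheses of Theorem \ref{thm-main}, starting with the averaging condition. Let $\Z_2$ be the group of dyadic integers with its Haar probability. Every non-atomic cell is isomorphic to it.

\begin{proposition} \label{prop-class}
Let $C=\Z_2$ and let $f$ be regular. There is a displacement $\varphi$, with $|\varphi|\le1$, such that $T(x,p):=(x+1,p+\varphi(x))$ is conservative and ergodic, and
\[
  \liminf_{n\to\infty}\ba_nf=\low(f), \qquad \limsup_{n\to\infty}\ba_nf=\up(f) \qquad\text{a.e.}
\]
\end{proposition}

\proof Write $Sx=x+1$. A \emph{loop} is a map $\gamma:\Z/\ell\Z\to\Z^d$, with $\ell$ a power of 2, whose consecutive values are equal or nearest neighbors. Given a loop and an integer $a\ge1$, put
\[
  \kappa(x):=\Big\lfloor\frac{x+2^{a-1}}{2^a}\Big\rfloor \bmod\ell, \qquad v(x):=\gamma(\kappa(x)).
\]
These are functions of $x$ modulo $n:=2^a\ell$. The difference $v\circ S-v$ has length at most 1 and vanishes unless $x+1\equiv2^{a-1}$ mod $2^a$. For distinct $a$ these residue classes are disjoint.

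We will choose loops $\gamma_k$ and integers $a_k$ with $2^{a_k}\ge2^kn_{k-1}$, where $n_0:=1$, and set $\varphi:=\sum_k(v_k\circ S-v_k)$. Then $|\varphi|\le1$. Moreover, outside a set of measure $2^{-k}$, the terms of index greater than $k$ vanish during the first $n_k$ steps.

Fix a sequence $(\delta_k,y_k)$ in which every element of $\{\frac13,\frac14,\ldots\}\times\{\low(f),\up(f)\}$ occurs infinitely often. Suppose that $u:=v_1+\cdots+v_{k-1}$ has been built. Choose a cube $Q$ such that $|\langle f\rangle_Q-y_k|\le1/k$ and $|Q\triangle(Q+z)|\le|Q|/k$ for all $|z|\le2\max|u|+1$. Then choose a loop $\gamma_k$ which pauses at $0$ and at each point of $Q$ for so long that the law $\lambda$ of $v_k$ satisfies
\[
  \lambda(0)\ge\delta_k, \qquad \lambda(q)\ge(1-2\delta_k)/|Q| \quad (q\in Q).
\]
Thus $\lambda$ is within $4\delta_k$, in $\ell^1$, of the uniform law on $Q$.

Ignore the later terms for a moment. During $n_k$ steps, $\kappa$ takes each of its values for $2^{a_k}$ steps, which form one or two intervals. Apply Birkhoff's theorem for $S$ to the finitely many integrable functions $x'\mapsto f(x',u(x')+z)$ that occur. As $a_k\to\infty$, we obtain
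\[
  \ba_{n_k}f(x,0)-\sum_q\lambda(q)\int f\big(x',\,u(x')+q-u(x)-v_k(x)\big)\,dm(x')\longrightarrow0
\]
in measure. When $v_k(x)=0$, the sum is within $(4\delta_k+1/k)\|f\|_*$ of $\langle f\rangle_Q$. So we may take $a_k$ so large that, with the later terms restored,
\begin{equation} \label{target}
  |\ba_{n_k}f(x,0)-y_k|\le(4\delta_k+1/k)\|f\|_*+2/k
\end{equation}
on a set of measure at least $\delta_k/2-2^{-k}$.

To prove ergodicity we use Lemma \ref{lem-erg}. Let $A$ be a union of residue classes modulo a power of 2, and take $k$ large with $\delta_k$ small. Regard $\kappa_k(x)$ as an element of $\{0,\ldots,\ell_k-1\}$ and put $t(x):=(\ell_k-\kappa_k(x))2^{a_k}\le n_k$. The functions $u$ and $1_A$ have period $2^{a_k}$. Hence $1_A(x)=1_A(S^{t(x)}x)$, and $p_{t(x)}=\gamma_k(0)-v_k$ outside a set of measure $2^{-k}$. The map $x\mapsto S^{t(x)}x$ translates each set $\{\kappa_k=i\}$ onto $\{\kappa_k=0\}$, so its value is independent of $v_k$. Finally, a unit translation changes $\lambda$ by at most $8\delta_k+1/k$ in $\ell^1$. So $T$ is ergodic. Being invertible on a non-atomic space, it is also conservative.

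The invariant functions $\liminf\ba_nf$ and $\limsup\ba_nf$ are therefore constant. For each pair $(\delta,y)$, a set of measure at least $\delta/2$ satisfies (\ref{target}) for infinitely many $k$ with $(\delta_k,y_k)=(\delta,y)$. Letting $\delta\to0$ gives $\limsup\ba_nf\ge\up(f)$ and $\liminf\ba_nf\le\low(f)$. Theorem \ref{thm-main} gives the opposite inequalities.
\qed

Next we turn to the moment condition. A jump of length $e^{L}$ can write into the position of the particle a message describing about $L$ steps of its future, and an observable can then read this message. Condition (\ref{logm}) is exactly what prevents this from happening at infinitely many scales.

\begin{proposition} \label{prop-moment}
Let $d\ge2$ and let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\psi(t)=o(\log t)$ as $t\to\infty$. There are an ergodic periodic system with $\int\psi(|\varphi|)\,dm<\infty$ and a step observable $f$, with zero mean on every cell, such that $\ba_nf$ diverges almost everywhere.
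\end{proposition}

\proof Fix a symmetric probability $\rho$ on $\Z$, with a logarithmic moment, such that
\begin{equation} \label{rho}
  \sum_{n\ge1}4n\,\max_z\rho^{*n}(z)\le\frac1{100}.
\end{equation}
A high convolution power of the law $\rho_0(z)\propto(1+|z|)^{-4/3}$ will do, because $\max_z\rho_0^{*n}(z)=O(n^{-3})$ by the local limit theorem.

A point $x$ of the cell has the following independent coordinates: a Haar-distributed $o\in\Z_2$; steps $(\zeta_t)_{t\in\Z}$ with law $\rho$; fair signs $(b_t)_{t\in\Z}$; and variables $(\eta_{t,j})_{t\ge0,\,j\ge1}$, uniform on $[0,1]$. The map $S$ adds 1 to $o$ and shifts the index $t$, discarding the $\eta_{0,j}$. It is ergodic, being the product of an ergodic rotation and a mixing shift. The displacement will be
\[
  \varphi:=\zeta_0e_1+\sum_{j\ge1}\varphi_j .
\]
Each $\varphi_j$ is bounded and does not depend on the $\eta_{t,i}$ with $i>j$. It vanishes outside $D_j:=\{o\equiv L_j \bmod 2L_j\}$, where the $L_j$ are powers of 2, chosen inductively, with $L_{j+1}\ge2^{j+2}L_j$. The sets $D_j$ are disjoint. Outside a set of measure $2^{-j}$, the terms of index greater than $j$ vanish during the first $4L_j$ steps. Let $r_j(x)\in[0,2L_j)$ be the first entrance time to $D_j$.

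The terms are built in rounds $k=1,2,\ldots$. Round $k$ consists of one noise term followed by finitely many message terms.

\medskip\noindent\emph{The noise term.} If its index is $j$, let $v_j$ be a function of $\eta_{r_j,j}$ which is uniformly distributed on $\{1,\ldots,k\}^d$, and put $\varphi_j:=v_j\circ S-v_j$. This vanishes outside $D_j$. Let $V$ be the first coordinate of the sum of the functions $v_j$ of rounds $1,\ldots,k$. It takes finitely many values and depends only on $(o,\eta)$.

\medskip\noindent\emph{The message terms.} There is one for each value $g$ of $V$. Let $j$ be its index, write $L=L_j$, and consider the word
\[
  M(x):=\big((\zeta_t,b_t)_{|t|\le2L},\ (V(S^ix))_{1\le i\le2L}\big).
\]
Under $m(\cdot\mid D_j)$ its entropy is at most $KL$, with $K$ independent of $L$. Number the words $N(M)=1,2,\ldots$ in order of decreasing probability. A word has probability at most $1/N(M)$, so the mean of $\log N(M)$ is at most $KL$. Choose $N_j$ with $m(N(M)>N_j\mid D_j)\le2^{-j}$. Put
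\[
  \varphi_j:=L^2N(M)\,e_2 \quad\text{on } D_j\cap\{N(M)\le N_j\},
\]
and $\varphi_j:=0$ elsewhere.

\medskip\noindent\emph{The moment.} For each $\eps>0$ there is $K_\eps$ such that $\psi(2t)\le K_\eps+\eps\log^+t$. So a message term satisfies
\[
  \int_{D_j}\psi(2|\varphi_j|)\,dm\le\frac{K_\eps+\eps(2\log L+KL)}{2L},
\]
which is at most $2^{-j}$ if $\eps$ is small and then $L$ is large. The same bound $2^{-j}$ holds for a noise term when $L_j$ is large. Since the $D_j$ are disjoint, $\psi(|\varphi|)\le\psi(2|\zeta_0|)+\sum_j1_{D_j}\psi(2|\varphi_j|)$, and this is integrable.

\medskip\noindent\emph{Ergodicity.} The sets $A$ which, for some $i_0$, do not depend on the $\eta_{t,i}$ with $i>i_0$ form a generating algebra. Given such a set, let $j>i_0$ be the noise index of a late round $k$, and put $t:=2L_j$. Outside a set of measure $2^{-j}$ we have $p_t=z-v_j$, where
\[
  z:=v_j\circ S^t+\sum_{n<t}\Big(\zeta_0e_1+\sum_{i<j}\varphi_i\Big)\circ S^n .
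\]
None of $1_A$, $S^tx$ and $z$ involves the $\eta_{n,j}$ with $n<t$. Given all the other coordinates, $v_j$ is uniform on $\{1,\ldots,k\}^d$. So Lemma \ref{lem-erg} applies.

\medskip\noindent\emph{The observable.} We set $f(x,p):=b_0\,c(p)$, with $c:\Z^d\to\{-1,0,1\}$ defined as follows. To each message term $j$, belonging to a round $k$ and a value $g$, and to each word with $N(M)\le N_j$, associate the slab
\[
  \{p:\ |p^{(2)}-L^2N(M)|<L^2/2\}.
\]
If the $L_j$ grow fast enough, all these slabs are disjoint. The word $M$ determines the signs $b_i$ and the numbers
\[
  Z(r,i):=\sum_{t=-r}^{i-1}\zeta_t+V\circ S^i-g, \qquad 0\le r<2L,\quad 1\le i\le2L .
\]
Call $(r,i)$ \emph{isolated} if no other pair gives the same value of $Z$. For $p$ in the slab, set $c(p):=(-1)^kb_i$ if $p^{(1)}=Z(r,i)$ for an isolated pair. At all other points of $\Z^d$ set $c(p):=0$.

\medskip\noindent\emph{Divergence.} Follow the orbit of $(x,0)$. In round $k$, consider the message term $j$ for which $g=V(x)$. Put $r:=r_j(x)$ and $x':=S^rx$. For each $j$, the point $S^{r_j}x$ has law $m(\cdot\mid D_j)$. So, after discarding a set of measure $2^{1-j}$ for each message term of the round, we may assume that $N(M(x'))\le N_j$ and that no later term acts in the first $4L$ steps.

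Let $1\le i\le2L$. By time $r+i$ the term $\varphi_j$ has acted exactly once. The earlier terms are bounded, so they have changed the second coordinate by $O(L)$, which is less than $L^2/2$ for large $L$. Hence $p_{r+i}$ lies in the slab of the word $M(x')$. Its first coordinate is
\[
  \sum_{t=0}^{r+i-1}\zeta_t(x)+V(S^{r+i}x)-V(x),
\]
which is the number $Z(r,i)$ of that word. Also $b_0(S^{r+i}x)=b_i(x')$. Therefore $f(T^{r+i}(x,0))$ equals $(-1)^k$ if $(r,i)$ is isolated, and $0$ otherwise.

Condition on $(o,\eta)$, which determines $j$, $r$ and all the values $V(S^nx)$. The difference $Z(r',i')-Z(r,i)$ is then a constant plus a signed sum of $n=|r'-r|+|i'-i|$ independent steps. There are at most $4n$ pairs at distance $n$ from $(r,i)$. By (\ref{rho}), $(r,i)$ fails to be isolated with probability at most $1/100$. By Markov's inequality, with probability at least $9/10$, the pair $(r,i)$ is isolated for at least nine tenths of the values of $i$.

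We have shown that, on a set $E_k$ of measure at least $9/10-o(1)$, the average of $(-1)^kf$ over the times $r+1,\ldots,r+2L$ is at least $9/10$. A set of measure at least $8/10$ lies in $E_k$ for infinitely many even and infinitely many odd $k$. On this set $\ba_nf(x,0)$ cannot converge: since $r<2L$, the averages over these windows would converge to the same limit. The set of divergence is invariant, so it has full measure.
\qed

Regularity and homogeneity are settled by a single example. Let $S$ be the shift on $C=\{\pm1\}^{\N}$ with the fair product measure, where $0\in\N$, and let $T(x,p):=(Sx,p+1)$. An invariant function is tail-measurable in $x$, so $T$ is ergodic by Kolmogorov's zero-one law. Put $i(p):=2^{j+1}-p$ for $2^j\le p<2^{j+1}$, and $i(p):=0$ for $p\le0$. Let $f(x,p)$ be the digit of $x$ with index $i(p)$. This bounded function has zero mean on every cell. Yet $f(T^n(x,0))$ equals the digit with index $2^{j+1}$ for all $2^j\le n<2^{j+1}$, so $\ba_nf$ diverges almost everywhere. Thus regularity is needed.

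Now let $\Theta$ exchange, in each cell $p$, the digits with indices $0$ and $i(p)$. The map $\Theta T\Theta$ preserves $\mu$, is ergodic and moves every point to the next cell. But the periodic step observable $f\circ\Theta$, which is just the digit with index $0$, has divergent averages under it. Thus homogeneity is needed.

We end by noting the limits of these results. Proposition \ref{prop-class} identifies the regular observables which work for all ergodic systems satisfying (\ref{logm}). A particular system may admit more, as the random walks of \cite{dln} do. The maps with an indifferent fixed point considered in \cite{lm} are not homogeneous, and our theorems say nothing about them. Finally, we do not know whether (\ref{logm}) can be weakened when $d=1$.

\appendix

\section{Three elementary lemmas}

\begin{lemma} \label{lem-pvp}
For a homogeneous extended system, $S$ preserves $\Pi\times m$.
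\end{lemma}

\proof Given $g\ge0$ on $\Omega\times C$, let $g_\omega(x,p):=g(\omega,x)1_{\{p=0\}}$. Split the integral of $g\circ S$ according to the value $-p$ of $\varphi$, and replace $\omega$ by $\tau_p\omega$ in each piece. This gives
\[
\begin{split}
  \int g\circ S\,d(\Pi\times m)
  &=\sum_p\iint 1_{\{p+\varphi(\tau_p\omega,x)=0\}}\,g(\omega,s(\tau_p\omega,x))\,dm\,d\Pi\\
  &=\iint g_\omega\circ T_\omega\,d\mu\,d\Pi=\int g\,d(\Pi\times m).
\end{split}
\]
\qed

\begin{lemma} \label{lem-ent}
Under (\ref{logm}), $H(p_1)<\infty$ and $H(p_n)=o(n)$.
\end{lemma}

\proof Compare the law of $\varphi$ with the probability proportional to $(1+|q|)^{-d-1}$. Gibbs' inequality gives $H(\varphi)\le\text{const}+(d+1)\,\E\log(1+|\varphi|)<\infty$. Given an integer $M$, the sum of those among $n$ steps which have length at most $M$ takes at most $(2nM+1)^d$ values. Hence
\[
  H(p_n)\le d\log(2nM+1)+n\,H(\varphi1_{\{|\varphi|>M\}}).
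\]
The last entropy tends to zero as $M\to\infty$.
\qed

\begin{lemma} \label{lem-erg}
Consider a periodic system with $S$ ergodic. Suppose that, for every $A$ in a generating algebra and every $\eps>0$, there are measurable maps $t:C\to\N$ and $z,v:C\to\Z^d$ such that:
\begin{enumerate}
\item $p_{t(x)}(x)=z(x)-v(x)$ outside a set of measure $\eps$;
\item $v$ is independent of the triple $(1_A(x),\,S^{t(x)}x,\,z(x))$;
\item the law $\lambda$ of $v$ satisfies $\sum_q|\lambda(q+e)-\lambda(q)|\le\eps$ for all unit vectors $e$.
\end{enumerate}
Then $T$ is ergodic.
\end{lemma}

\proof Let $F$ be invariant, with $|F|\le1$. By the first two conditions, $\int_AF(x,q)\,dm$ is within $2\eps$ of
\[
  \int_A\sum_{q'}\lambda(q')\,F\big(S^{t(x)}x,\ q+z(x)-q'\big)\,dm(x).
\]
By the third, this quantity changes by at most $\eps$ when $q$ is replaced by $q+e$. Since $\eps$ and $A$ are arbitrary, $F(x,q)=F(x,q+e)$ almost everywhere. So $F$ is an $S$-invariant function of $x$ alone, and is constant.
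\qed

\end{document}
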